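# Strictly Neumaier graphs of every nexus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every integer $e\ge2$ there are infinitely many strictly Neumaier graphs with nexus $e$. This settles the question of which nexuses occur. Infinite families of fixed nexus were previously known for $e=1$, most recently from the finite-ring construction of Abiad, Castryck, De Boeck, Khramova and van Veluw. We also sharpen their main theorem by listing all strongly regular graphs that it produces.

## 1. Introduction

A $k$-regular graph on $v$ vertices is *edge-regular* if every edge lies in the same number $\lambda$ of triangles. A clique is *regular with nexus* $e>0$ if every vertex outside it has exactly $e$ neighbours in it. A *Neumaier graph* with parameters $(v,k,\lambda;e,s)$ is a non-complete edge-regular graph with a regular clique of size $s$ and nexus $e$. All regular cliques of such a graph have the same size and nexus [13]. The graph is *strictly Neumaier* if it is not strongly regular. A *spread* is a partition of the vertex set into regular cliques.

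### Previous results

Greaves and Koolen [9] answered a question of Neumaier by constructing infinitely many strictly Neumaier graphs, all of nexus 1. Further nexus-1 constructions appear in [2, 5]. The main theorem of Abiad, Castryck, De Boeck, Khramova and van Veluw [1, Theorem 3.1] unifies several of these using finite rings, and gives three new infinite families. All its graphs have a spread and nexus 1.

For larger nexus, the best results we know are the following.

- Evans, Goryainov and Panasenko [6] obtained nexus $2^i$ for every $i\ge1$, and asked whether other values occur.
- Greaves and Tan [10] found the first examples whose nexus is not a power of 2.
- Evans, Goryainov, Ryabov and Zhao [7] constructed Cayley examples of nexus $4^i$, and found examples of nexus 3 and 5 by computer. They record the following question as open: *for which positive integers $e$ does there exist a strictly Neumaier graph with an $e$-regular clique?*
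- Greaves and Tan [11] obtained nexus $(q-1)^2/2$ for every prime power $q\ge7$ with $q\equiv3\pmod 4$.

Each infinite family in [6, 7, 11] with nexus greater than 1 has only one parameter set for a given nexus. To our knowledge, only finitely many odd nexuses were known to occur, and there was no $e\ge2$ for which infinitely many examples were known.

### New results

Our main theorem removes the restriction to nexus 1.

**Theorem 1.** *Let $e\ge2$ and $h\ge1$ be integers such that $Q=eh+1$ is a prime power. Let $f>h$ be coprime to $h$, and put $u=Q^f$ and $m=(u-1)/e$.*

*(a) There is a strictly Neumaier graph with a spread and with parameters*
$$\big((m+1)u^2,\ \ (u-1)(u+e+1),\ \ eu+e^2-e-2;\ \ e,\ \ u\big).\tag{1}$$

*(b) For fixed $e$ and $h$, as $f\to\infty$ there are at least $m^{(1-o(1))m^2}$ pairwise non-isomorphic such graphs, all with the same spectrum.*

By Dirichlet's theorem a suitable $h$ exists for every $e$. Together with [9] for $e=1$, this answers the question above.

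**Corollary 2.** *For every positive integer $e$ there are infinitely many strictly Neumaier graphs with nexus $e$.*

Our second theorem concerns the graphs $\overline\Gamma(R,q,\xi)$ of [1, Theorem 3.1], recalled in Section 5. That theorem characterises their strong regularity by an equidistribution condition. We find all solutions of that condition.

**Theorem 3.** *The Neumaier graph $\overline\Gamma(R,q,\xi)$ is strongly regular if and only if one of the following holds:*

1. *$R\cong\mathbb F_2$;*
2. *$\xi:\mathbb F_q\to R$ is a field isomorphism;*
3. *$q=|R|^2$ is even, and $\xi$ is the norm $\mathbb F_q\to\mathbb F_{\sqrt q}$ followed by a field isomorphism onto $R$.*

In Section 5 we also prove an inequality suggested in [1, Section 4].

### Method and credit

The proof of Theorem 1 is elementary and independent of the ring construction. We glue copies of a Latin square graph along unused parallel classes. Gluing along parallel classes goes back to Wallis [14], Fon-Der-Flaass [8] and Muzychuk [12], who used it to build strongly regular graphs.

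In our version, edge-regularity requires a difference-family condition in $e+1$ directions at once. We meet it with a pigeonhole argument that combines two classical objects: André's subspaces $y=\alpha x^Q$ [3], and the difference family formed by the cosets of a multiplicative subgroup of a finite field (see [15]).

## 2. A gluing construction

Let $e,m\ge2$ and $u=em+1$. A *gluing datum* consists of

- abelian groups $V$ and $W$ of orders $u^2$ and $u$;
- a subset $D\subseteq W$ of size $e$;
- surjective homomorphisms $\varphi_1,\dots,\varphi_m:V\to W$;
- subgroups $L_0,\dots,L_e$ of $V$, each of order $u$,

subject to two conditions. To state them, put
$$S=\bigcup_{j=0}^e L_j\setminus\{0\},\qquad r(w)=\#\{(d,d')\in D^2:d-d'=w\},\qquad \rho(z)=\sum_{i=1}^m r(\varphi_i(z)).$$

**(G1)** Any two of the subgroups $L_0,\dots,L_e,\ker\varphi_1,\dots,\ker\varphi_m$ intersect trivially.

**(G2)** $\rho(z)=e-1$ for every $z\in S$.

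All the subgroups in (G1) have order $u$. Hence $V$ is the direct sum of any two of them, and

$$\text{cosets of two different subgroups in (G1) meet in exactly one point.}\tag{2}$$

For each $a\in\{0,\dots,m\}$ choose any bijection $b\mapsto\varphi_{ab}$ from $\{0,\dots,m\}\setminus\{a\}$ to $\{\varphi_1,\dots,\varphi_m\}$. For $a<b$ put $D_{ab}=D$ and $D_{ba}=-D$. Define a graph $\Gamma$ on $\{0,\dots,m\}\times V$ by
$$
\begin{aligned}
(a,x)\sim(a,y)&\iff x-y\in S,\\
(a,x)\sim(b,y)&\iff \varphi_{ab}(x)-\varphi_{ba}(y)\in D_{ab}\qquad(a\ne b).
\end{aligned}
$$
This relation is symmetric and has no loops. We call $\{a\}\times V$ *layer $a$*, and identify it with $V$. A *line* is a coset of some $L_j$ inside a layer.

**Proposition 4.** *The graph $\Gamma$ is a strictly Neumaier graph with a spread and with parameters (1). Its spectrum does not depend on the bijections $b\mapsto\varphi_{ab}$.*

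*Proof.* **Valency.** For $a\neq b$, the neighbourhood of $(b,y)$ in layer $a$ is
$$\varphi_{ab}^{-1}\big(\varphi_{ba}(y)+D_{ab}\big),\tag{3}$$
a union of $e$ cosets of $\ker\varphi_{ab}$. Every vertex therefore has degree
$$k=(e+1)(u-1)+meu=(u-1)(u+e+1).$$

**Regular cliques.** Every line $\ell$ is a clique of size $u$. By (2) and (3), a vertex in another layer has exactly $e$ neighbours on $\ell$. A vertex in the same layer but outside $\ell$ lies on one line parallel to $\ell$, and on $e$ lines that meet $\ell$ in distinct points. So it also has exactly $e$ neighbours on $\ell$.

Thus every line is a regular clique of nexus $e$, and the cosets of $L_0$ in all layers form a spread. Since $e<u$, the graph is not complete.

**Two vertices in different layers.** Consider $(a,x)$ and $(b,y)$ with $a\ne b$. Let $\delta=1$ if they are adjacent and $\delta=0$ otherwise.

For each of the $m-1$ other layers $c$ we have $\varphi_{ca}\ne\varphi_{cb}$. By (2) and (3), the two vertices have exactly $e^2$ common neighbours in that layer.

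In layer $a$, each of the $e+1$ lines through $(a,x)$ contains exactly $e-\delta$ neighbours of $(b,y)$ other than $(a,x)$. The same count applies in layer $b$. The total number of common neighbours is
$$(m-1)e^2+2(e+1)(e-\delta)=
\begin{cases}eu+e^2-e-2&\text{if }\delta=1,\\ e(u+e+1)&\text{if }\delta=0.\end{cases}\tag{4}$$

**Two vertices in one layer.** Consider $(a,x)$ and $(a,y)$ with $x\ne y$. For $b\ne a$, the vertex $(b,z)$ is a common neighbour exactly when
$$\varphi_{ba}(z)\in\big(\varphi_{ab}(x)-D_{ab}\big)\cap\big(\varphi_{ab}(y)-D_{ab}\big).$$
This intersection has size $r(\varphi_{ab}(x-y))$, because $D$ and $-D$ have the same differences. Summing over $b$, there are $u\rho(x-y)$ common neighbours outside layer $a$.

Inside layer $a$, count along the $e+1$ lines through $x$. If $x-y\notin S$, each line contributes $e$. If $x-y\in S$, the line through $y$ contributes $u-2$, and each other line contributes $e-1$. Using (G2), the total is
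$$
\begin{cases}
u-2+e(e-1)+u(e-1)=eu+e^2-e-2&\text{if }x-y\in S,\\
e(e+1)+u\rho(x-y)&\text{if }x-y\notin S.
\end{cases}\tag{5}
$$
By (4) and (5), $\Gamma$ is a Neumaier graph with parameters (1).

**Spectrum.** For a character $\chi$ of $V$, let $[a,\chi]$ be the function equal to $\chi$ on layer $a$ and zero elsewhere. These functions form a basis of the space of functions on the vertices. Write $\chi(X)=\sum_{x\in X}\chi(x)$, and let $A$ be the adjacency operator.

On layer $a$, the function $A[a,\chi]$ equals $\chi(S)\chi$. By (3), it vanishes on layer $b\ne a$ unless $\chi=\theta\circ\varphi_{ab}$ for a character $\theta$ of $W$. In that case it equals $u\,\theta(D_{ab})\,(\theta\circ\varphi_{ba})$ there.

Each subgroup in (G1) lies in the kernel of exactly $u-1$ nontrivial characters. No nontrivial character is trivial on two of these subgroups. This gives four cases.

1. On the span of the functions $[a,1]$, the operator $A$ has diagonal entries $(e+1)(u-1)$ and off-diagonal entries $eu$. Its eigenvalues there are $k$ (once) and $u-e-1$ ($m$ times).

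2. If $\chi\ne1$ is trivial on some $L_j$, then $[a,\chi]$ is an eigenvector with eigenvalue $u-e-1$.

3. For $a<b$ and $\theta\ne1$, the functions $[a,\theta\circ\varphi_{ab}]$ and $[b,\theta\circ\varphi_{ba}]$ span an invariant plane. Its eigenvalues are $-(e+1)\pm u|\theta(D)|$.

4. For every remaining $\chi$, the function $[a,\chi]$ is an eigenvector with eigenvalue $-(e+1)$. The number of such characters is
$$u^2-1-(e+1+m)(u-1)=(u-1)(e-1)(m-1)>0.$$

This spectrum does not depend on the bijections. Since $0<|D|<|W|$, some $\theta\ne1$ has $\theta(D)\ne0$. So $\Gamma$ has at least four distinct eigenvalues:
$$k>u-e-1>-(e+1)>-(e+1)-u|\theta(D)|.$$
A strongly regular graph has at most three. Hence $\Gamma$ is strictly Neumaier. ∎

## 3. Existence of gluing data

Let $e\geq 2$ and let $Q=eh+1$ be a prime power. Let $\gcd(f,h)=1$, $u=Q^f$ and $m=(u-1)/e$. Write $F=\mathbb F_u$ and $K=\mathbb F_Q\subseteq F$. We take
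$$V=F\times F,\qquad W=F,\qquad D=\text{the subgroup of order $e$ of }K^*.$$

**Proposition 5.** *Let $n\ge1$ be an integer with*
$$\frac{u-1}{Q-1}>n\,h^h.\tag{6}$$
*Then there are surjective homomorphisms $\varphi_1,\dots,\varphi_m:V\to W$ and subgroups $L_0,\dots,L_n\le V$ of order $u$ such that*

- *any two of $L_0,\dots,L_n,\ker\varphi_1,\dots,\ker\varphi_m$ intersect trivially;*
- *$\rho(z)=e-1$ for every nonzero $z\in L_0\cup\dots\cup L_n$.*

*Proof.* Let $M=(u-1)/(Q-1)$, and let $N:F^*\to K^*$ be the norm, $N(x)=x^M$. It is surjective, its kernel has $M$ elements, and $N(x^{Q-1})=1$ for all $x\in F^*$.

Let $G$ be the subgroup of index $h$ in $F^*$, with cosets $G_1,\dots,G_h$. We first show that
$$G\cap K^*=D.\tag{7}$$
If $g$ generates $F^*$, then $g^M$ generates $K^*$. Since $M=1+Q+\dots+Q^{f-1}\equiv f\pmod h$, the number $M$ is coprime to $h$. So $g^{Ml}\in G$ exactly when $h\mid l$, which proves (7).

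**Step 1: the subgroups $L_j$.** Since $e\ge2$, we have $h\le Q-2$. We can therefore choose $\alpha_1,\dots,\alpha_h\in F^*$ whose norms are distinct and different from 1. For $\gamma\in\ker N$ define
$$P_{i,\gamma}:F\to F,\qquad P_{i,\gamma}(x)=\gamma x-\alpha_ix^Q.$$
This map is $K$-linear. A nonzero root $x$ would give $\gamma=\alpha_ix^{Q-1}$, and hence $N(\alpha_i)=1$. So $P_{i,\gamma}$ is bijective. Put
$$w_i(\gamma)=P_{i,\gamma}^{-1}(1)\in F^*.$$

The tuple of cosets $(w_1(\gamma)G,\dots,w_h(\gamma)G)$ takes at most $h^h$ values. By (6) and the pigeonhole principle, there are distinct $\gamma_0,\dots,\gamma_n\in\ker N$ such that
$$w_i(\gamma_j)G=w_i(\gamma_0)G\qquad\text{for all }i,j.\tag{8}$$
Set $L_j=\{(x,\gamma_jx):x\in F\}$.

**Step 2: the homomorphisms.** The set $w_i(\gamma_0)^{-1}G_i$ is a coset of $G$, so it is a union of $(u-1)/(eh)$ cosets of $D$. Let $T_i$ be a set of representatives of these cosets of $D$. For $1\le i\le h$ and $t\in T_i$ define
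$$\varphi_{i,t}(x,y)=\frac yt-\alpha_i\Big(\frac xt\Big)^Q.$$
There are exactly $m$ pairs $(i,t)$, and each $\varphi_{i,t}$ is additive and surjective. These maps are our $\varphi_1,\dots,\varphi_m$.

**Step 3: trivial intersections.** The subgroups $L_j$ intersect trivially because the $\gamma_j$ are distinct. Next,
$$\varphi_{i,t}(x,\gamma_jx)=P_{i,\gamma_j}(x/t),\tag{9}$$
so $L_j\cap\ker\varphi_{i,t}=0$.

The kernel of $\varphi_{i,t}$ has equation $y=\alpha_it^{1-Q}x^Q$. It remains to show that the coefficients $\alpha_it^{1-Q}$ are distinct. Suppose that $\alpha_it^{1-Q}=\alpha_{i'}t'^{\,1-Q}$ with $t\in T_i$ and $t'\in T_{i'}$. Taking norms gives $i=i'$. Then $(t/t')^{Q-1}=1$, so $t/t'\in K^*$. Also $t/t'\in G$, since $T_i$ lies in one coset of $G$. By (7) we get $t/t'\in D$, and so $t=t'$.

**Step 4: the value of $\rho$.** Fix $j$. By (8) and the choice of $T_i$, the products $t\,d\,w_i(\gamma_j)$ with $t\in T_i$ and $d\in D$ run through $G_i$ exactly once. Therefore
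$$(i,t,d)\longmapsto t\,d\,w_i(\gamma_j)\quad\text{is a bijection onto }F^*.\tag{10}$$

Let $z=(x,\gamma_jx)$ with $x\ne0$. Write pairs in $D^2$ as $(d,d\eta)$ with $d,\eta\in D$. Then $\rho(z)$ is the number of tuples $(i,t,d,\eta)$ with $\varphi_{i,t}(z)=d(1-\eta)$. The right side lies in $K$. By (9) and $K$-linearity, this equation is equivalent to
$$x=(1-\eta)\,t\,d\,w_i(\gamma_j).$$
There is no solution with $\eta=1$. By (10), there is exactly one solution for each of the other $e-1$ values of $\eta$. Hence $\rho(z)=e-1$. ∎

**Proof of Theorem 1(a).** Since $f>h$, we have $m\ge2$ and
$$\frac{u-1}{Q-1}>Q^{f-1}\ge Q^h>(eh)^h\ge e\,h^h.$$
Proposition 5 with $n=e$ gives a gluing datum, and Proposition 4 gives the graph. ∎

**Example.** If $e+1$ is a prime power, we may take $h=1$ and $f=2$. This gives a graph on $(e+3)(e+1)^4$ vertices.

For $e=2$ we have $F=\mathbb F_9$, $D=\{\pm1\}$ and $\varphi_t(x,y)=y/t-\alpha(x/t)^3$. Here $\alpha$ is a non-square, and $t$ runs over representatives of $F^*/\{\pm1\}$. The slopes $\gamma_0,\gamma_1,\gamma_2$ are any three distinct nonzero squares. The graph has parameters $(405,96,18;2,9)$ and spectrum
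$$96^1,\quad15^{20},\quad6^{184},\quad(-3)^{120},\quad(-12)^{60},\quad(-21)^{20}.$$

## 4. Proof of Theorem 1(b)

For large $f$, condition (6) holds with $n=e+2$. Take the data of Proposition 5 for this $n$, and use only $L_0,\dots,L_e$ in the gluing datum. There are $(m!)^{m+1}$ choices of the bijections $b\mapsto\varphi_{ab}$. By Proposition 4, they all give cospectral strictly Neumaier graphs with a spread and with parameters (1).

**Different choices give different edge sets.** The neighbourhood of $(b,0)$ in layer $a$ is $\varphi_{ab}^{-1}(D_{ab})$. Its stabiliser under translation contains $\ker\varphi_{ab}$, and has order dividing $\gcd(eu,u^2)=u$. So the stabiliser equals $\ker\varphi_{ab}$, and this identifies $\varphi_{ab}$ among $\varphi_1,\dots,\varphi_m$.

**Isomorphisms permute the layers.** Call a pair of distinct non-adjacent vertices *exceptional* if its number of common neighbours differs from $e(u+e+1)$. By (4), every exceptional pair lies within a layer. By (5), two distinct vertices of one layer whose difference lies in $L_{e+1}\cup L_{e+2}$ form an exceptional pair, since $\rho=e-1$ on that difference.

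As $L_{e+1}+L_{e+2}=V$, the layers are the connected components of the graph of exceptional pairs. Every isomorphism between two of our graphs therefore permutes the layers.

Each layer induces the same graph $\Lambda=\operatorname{Cay}(V,S)$. Hence one isomorphism class contains at most
$$(m+1)!\,|\operatorname{Aut}\Lambda|^{m+1}$$
of our graphs.

**Bounding $\operatorname{Aut}\Lambda$.** Suppose that a clique of $\Lambda$ contains two points of a line $\ell$ and a point outside $\ell$. By the counts in Section 2, it has at most $e$ points on $\ell$ and at most $e(e-1)$ points off $\ell$. Since $u>e^2$, the cliques of size $u$ are exactly the lines. Automorphisms therefore permute the lines. They also permute the $e+1$ parallel classes, since distinct lines are parallel exactly when they are disjoint.

Choose linear coordinates on $V$ in which $L_0,L_1,L_2$ have equations $x=0$, $y=0$ and $x+y=0$. An automorphism that fixes $0$ and every parallel class has the form $(x,y)\mapsto(\sigma_1(x),\sigma_2(y))$. Here $\sigma_1(0)=\sigma_2(0)=0$, and
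$$\sigma_1(x)+\sigma_2(y)=\sigma_3(x+y)$$
for some function $\sigma_3$. It follows that $\sigma_1=\sigma_2=\sigma_3$ is additive. There are at most $u^{\log_2u}$ additive maps $F\to F$. Thus
$$|\operatorname{Aut}\Lambda|\le(e+1)!\,u^{2+\log_2u}.$$

Since $u=em+1$ with $e$ fixed, the number of isomorphism classes is at least
$$\frac{(m!)^{m+1}}{(m+1)!\,\big((e+1)!\,u^{2+\log_2u}\big)^{m+1}}=m^{(1-o(1))m^2}.\qquad∎$$

## 5. The strongly regular graphs in the ring construction

This section uses the notation of [1] and is independent of Sections 2–4.

Let $R$ be a finite ring, and let $\xi:\mathbb F_q^*\to R^*$ be a homomorphism with $\xi(-1)=-1$. Put
$$\xi(0)=0,\qquad \psi(x)=\xi(x)-\xi(x-1),\qquad b=|\psi^{-1}(1)|,\qquad T=\{(\xi(x),x):x\in\mathbb F_q^*\}.$$
Assume that $|R|$ divides $b$. Theorem 3.1 of [1] joins $b/|R|$ copies of $\operatorname{Cay}(R\times\mathbb F_q,T)$ into a Neumaier graph $\overline\Gamma(R,q,\xi)$ with parameters $(bq,\,b+q-2,\,b-2;\,1,\,b)$. When $b=|R|$, this graph is
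$$\operatorname{Cay}\big(R\times\mathbb F_q,\ T\cup((R\setminus\{0\})\times\{0\})\big).\tag{11}$$

We use two facts from [1, Theorem 3.1(3),(4)].

**(F1)** The graph is strongly regular if and only if $b=|R|$ and $|\psi^{-1}(r)|$ is constant over $r\in R\setminus\{1\}$. In that case $\mu=(b+q-2)/(b-1)$.

**(F2)** If the graph is strongly regular, then $R$ is a field and $\xi$ is surjective.

We also use Stickelberger's theorem in characteristic 2 [4, Chapter 11]. For a finite field $E$, let $\varepsilon_E$ be its canonical additive character, and write $g_E(\chi)=\sum_{x\in E^*}\chi(x)\varepsilon_E(x)$.

**Stickelberger's theorem.** *Let $q$ be a power of 2. Let $\mathfrak p$ be a prime of $\mathbb Z[\zeta_{q-1}]$ above 2, so that $v_{\mathfrak p}(2)=1$, and identify its residue field with $\mathbb F_q$. Let $\omega$ be the character of $\mathbb F_q^*$ with $\omega(x)\equiv x \pmod{\mathfrak p}$. Then, for every subfield $E\subseteq\mathbb F_q$ and every integer $0<a<|E|-1$,*
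$$v_{\mathfrak p}\big(g_E(\omega^{-a})\big)=s_2(a),$$
*where $s_2(a)$ is the sum of the binary digits of $a$.*

### Proof of Theorem 3

**Sufficiency.** In case 1 we have $\psi^{-1}(1)=\{0,1\}$, and there is only one $r\ne1$. In case 2, $\psi$ is identically 1. In case 3, after identifying $R$ with $\mathbb F_{\sqrt q}$, we have $\psi(x)=x+x^{\sqrt q}+1$. All fibres of this map have size $\sqrt q$. In each case (F1) gives strong regularity.

These examples already occur in [1, Section 4]. They are complete bipartite graphs, square lattice graphs, and collinearity graphs of generalized quadrangles.

**Necessity.** Suppose that the graph is strongly regular. By (F1) and (F2), $R$ is a field of order $b$, the map $\xi$ is surjective, and the graph is (11). If $b=2$ we are in case 1, so assume $b\ge3$.

Put $n=(q-1)/(b-1)$, a positive integer. Then $k=(b-1)(n+1)$, $\lambda=b-2$ and $\mu=n+1$. The non-principal eigenvalues are the roots of $X^2-(\lambda-\mu)X-(k-\mu)$, namely $b-2$ and $-n-1$.

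For $\gamma\in R^*$, the character $(r,x)\mapsto\varepsilon_R(\gamma r)\varepsilon_{\mathbb F_q}(x)$ is an eigenvector of (11). Its eigenvalue is $\Phi(\gamma)-1$, where
$$\Phi(\gamma)=\sum_{x\in\mathbb F_q^*}\varepsilon_R(\gamma\xi(x))\,\varepsilon_{\mathbb F_q}(x).$$
Hence $\Phi$ takes only the values $b-1$ and $-n$. With $\Delta=b-1+n$, we can write
$$\Phi=\Delta\cdot\mathbf 1_I-n\qquad\text{for some }I\subseteq R^*.\tag{12}$$

Summing the definition of $\Phi$ over $\gamma\in R^*$ gives $-\sum_{x\ne0}\varepsilon_{\mathbb F_q}(x)=1$. By (12),
$$\Delta\,|I|=1+n(b-1)=q.$$
So $\Delta$ is a power of the characteristic $p$ of $\mathbb F_q$. Moreover, $\Delta$ divides
$$(b-1)\Delta-q=b(b-2).$$

Since $\Delta\ge b>b-2>0$, the prime $p$ must divide $b$. Thus $b$ is a power of $p$. If $p$ is odd, then $p\nmid b-2$, so $\Delta=b$. If $p=2$, then $b-2\equiv2\pmod4$, so $\Delta\in\{b,2b\}$.

*Suppose that $\Delta=b$.* Then $n=1$ and $q=b$, so $\psi$ is identically 1. For $y\ne0$ we get
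$$\xi(x-y)=\xi(y)\,\xi(x/y-1)=\xi(y)\big(\xi(x/y)-1\big)=\xi(x)-\xi(y).$$
Thus $\xi$ is a field isomorphism, which is case 2.

*Suppose that $\Delta=2b$.* Then $b=2^w$ with $w\ge2$, and $n=b+1$, so $q=b^2$. Identify $R$ with the subfield $\mathbb F_b\subset\mathbb F_q$. Both $\xi$ and the norm map the cyclic group $\mathbb F_q^*$ onto $R^*$. Hence there is $j$ with $1\le j\le b-2$ such that $\xi(x)^j=x^{b+1}$ for all $x$.

The character $\omega^j$ is nontrivial on $R^*$. We evaluate $\sum_{\gamma\in R^*}\omega^j(\gamma)\Phi(\gamma)$ in two ways, from (12) and from the definition of $\Phi$. This gives
$$2b\sum_{\gamma\in I}\omega^j(\gamma)
=g_R(\omega^j)\sum_{x\ne0}\omega^{-j}(\xi(x))\,\varepsilon_{\mathbb F_q}(x)
=g_R\big(\omega^{-(b-1-j)}\big)\;g_{\mathbb F_q}\big(\omega^{-(b+1)}\big).$$
The left side has $\mathfrak p$-adic valuation at least $w+1$. By Stickelberger's theorem, the right side has valuation
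$$s_2(b-1-j)+s_2(b+1)=w-s_2(j)+2.$$
So $s_2(j)=1$, and $j$ is a power of 2. Then $y\mapsto y^j$ is a field automorphism of $R$, and $\xi$ is the norm followed by its inverse. This is case 3. ∎

### The norm family

Let $N:\mathbb F_{q^d}\to\mathbb F_q$ be the norm, and put
$$b_q^d=\#\{x\in\mathbb F_{q^d}:N(x-1)=N(x)-1\}.$$
In [1, Theorem 4.1] it is shown that $\overline\Gamma(\mathbb F_q,q^d,N)$ is a Neumaier graph whenever $q$ is even or $d$ is odd. Its regular cliques have size $b_q^d$.

The same paper proves $b_q^d>q$, and hence strictness, in two situations: under a congruence condition for odd $q$, and when $d\ge3$ and $q>15(d-1)^{13/3}$. Its authors suggest that the inequality may hold for all $q,d\ge3$. We confirm this.

**Proposition 6.** *Let $q$ be a prime power.*

*(a) If $q$ is even or $d$ is odd, then $\overline\Gamma(\mathbb F_q,q^d,N)$ is strictly Neumaier if and only if $q\ge3$ and $d\ge3$.*

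*(b) For all $q\ge3$ and $d\ge3$ we have $b_q^d>q$.*

*Proof.* Part (a) is immediate from Theorem 3.

For (b), let $b'$ be the number of solutions $x\ne0,1$ of $N(x-1)=N(x)-1$. For characters $\chi,\chi'$ of $\mathbb F_q^*$ put
$$J_1(\chi,\chi')=\sum_{y\in\mathbb F_q\setminus\{0,1\}}\chi(y)\chi'(y-1),\qquad
J_d(\chi,\chi')=\sum_{x\in\mathbb F_{q^d}\setminus\{0,1\}}\chi(N(x))\,\chi'(N(x-1)).$$
Orthogonality of characters gives
$$(q-1)^2b'=\sum_{\chi,\chi'}\overline{J_1(\chi,\chi')}\,J_d(\chi,\chi').$$
The standard absolute values of Jacobi sums [4, Chapter 2] give three kinds of terms.

- The pair of trivial characters contributes $(q-2)(q^d-2)$.
- For $3(q-2)$ pairs, exactly one of $\chi,\chi',\chi\chi'$ is trivial. Each such term has absolute value 1.
- The remaining $(q-2)(q-3)$ terms have absolute value $q^{(d+1)/2}\le q^{d-1}$.

Therefore
$$(q-1)^2b'\ge(q-2)\big(q^d-5-(q-3)q^{d-1}\big)=(q-2)(3q^{d-1}-5)>3(q-2)(q-1)^2.$$
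Hence $b_q^d\ge b'>3(q-2)\ge q$. ∎

## References

1. A. Abiad, W. Castryck, M. De Boeck, A. P. Khramova, T. van Veluw, *A unified framework for existing and new constructions of Neumaier graphs*, arXiv:2610.01273.
2. A. Abiad, W. Castryck, M. De Boeck, J. H. Koolen, S. Zeijlemaker, *An infinite class of Neumaier graphs and non-existence results*, J. Combin. Theory Ser. A 193 (2023), 105684.
3. J. André, *Über nicht-Desarguessche Ebenen mit transitiver Translationsgruppe*, Math. Z. 60 (1954), 156–186.
4. B. C. Berndt, R. J. Evans, K. S. Williams, *Gauss and Jacobi Sums*, Wiley, 1998.
5. R. J. Evans, S. Goryainov, E. V. Konstantinova, A. D. Mednykh, *A general construction of strictly Neumaier graphs and a related switching*, Discrete Math. 346 (2023).
6. R. J. Evans, S. Goryainov, D. Panasenko, *The smallest strictly Neumaier graph and its generalisations*, Electron. J. Combin. 26(2) (2019), #P2.29.
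7. R. J. Evans, S. Goryainov, G. Ryabov, D. Zhao, *On Neumaier Cayley graphs*, arXiv:2602.05412.
8. D. G. Fon-Der-Flaass, *New prolific constructions of strongly regular graphs*, Adv. Geom. 2 (2002), 301–306.
9. G. R. W. Greaves, J. H. Koolen, *Edge-regular graphs with regular cliques*, European J. Combin. 71 (2018), 194–201.
10. G. Greaves, Z. K. Tan, *Neumaier graphs from cyclotomy with small coherent rank*, arXiv:2504.12026.
11. G. Greaves, Z. K. Tan, *Neumaier graphs of coherent rank five*, arXiv:2609.02218.
12. M. Muzychuk, *A generalization of Wallis–Fon-Der-Flaass construction of strongly regular graphs*, J. Algebraic Combin. 25 (2007), 169–187.
13. A. Neumaier, *Regular cliques in graphs and special $1\frac12$-designs*, in: Finite Geometries and Designs, London Math. Soc. Lecture Note Ser. 49, 1981, 244–259.
14. W. D. Wallis, *Construction of strongly regular graphs using affine designs*, Bull. Austral. Math. Soc. 4 (1971), 41–49.
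15. R. M. Wilson, *Cyclotomy and difference families in elementary abelian groups*, J. Number Theory 4 (1972), 17–47.
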